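\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,thmtools,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\supp}{\operatorname{supp}}

\title{On a local version of Neumann's covering theorem}
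\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
By a theorem of B.\,H. Neumann, the members of an irredundant cover of a group by $n$ subgroups have index bounded in terms of $n$. Maróti--Martínez--Moretó have asked for an analogue in which only the $p$-elements are covered. We prove such a theorem for all locally finite groups, where steps which lose no $p$-element are not counted in the index. Consequently, the least number of proper subgroups covering the $p$-elements is attained in a quotient of bounded order. Moreover, if $n$ subgroups of a finite group fail to cover one Sylow $p$-subgroup, then they fail to cover a proportion of the Sylow $p$-subgroups which is bounded below in terms of $n$ alone.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $G_p$ be the set of $p$-elements of a group $G$. Subgroups $H_1,\ldots,H_n$ \emph{cover} $G_p$ if $G_p\subseteq H_1\cup\ldots\cup H_n$, and the cover is \emph{irredundant} if no member can be omitted. Maróti--Martínez--Moretó~\cite{MMM} and Sambale~\cite{Sambale} have studied when the Sylow $p$-subgroups of a finite group form an irredundant cover.
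For covers of the whole group, the fundamental result on irredundancy is due to B.\,H. Neumann~\cite{Neumann}: the intersection of the $H_i$ has finite index bounded in terms of $n$ (see \cite{Tomkinson,SambaleCosets} for explicit bounds). This reduces the study of minimal covers to finitely many finite groups for each $n$.
At the end of their introduction, the authors of \cite{MMM} ask whether Neumann's theorem has a local analogue, perhaps for groups with finitely many Sylow $p$-subgroups.
The closest result known to us is due to Guralnick--Maróti--Martínez--Moretó--Rizo~\cite[Theorem~G]{GMMMR}. It states that the least number $\sigma_p(G)$ of proper subgroups covering $G_p$ tends to infinity when $G$ runs through the finite simple groups of order divisible by $p$.

In this paper, we answer the question. The literal analogue is false: Sambale's groups with redundant Sylow subgroups have covers of size $p+1$ whose members have arbitrarily large index. In \autoref{main} we show that Neumann's theorem becomes true once the passage to a subgroup containing all $p$-elements is regarded as free of charge. This holds for all locally finite groups and for groups with finitely many Sylow $p$-subgroups, but not for arbitrary groups. The bound does not depend on $p$.
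It follows in \autoref{sigma} that $\sigma_p(G)$ is attained in a quotient whose order is bounded in terms of $\sigma_p(G)$. Further consequences concern covers by solvable or nilpotent subgroups (\autoref{radical}) and non-commuting $p$-elements (\autoref{erdos}).

By a theorem of Sambale--Tărnăuceanu~\cite{ST}, made sharp in \cite{SambaleCosets}, $n$ cosets which do not cover a finite group miss a proportion of its elements depending only on $n$. In \cite[Theorem~9]{Sambale} this was transferred to $G_p$ and $n$ Sylow subgroups. \autoref{measure} is a version for $n$ arbitrary subgroups.
Our main tool is a theorem on Sylow subgroups of primitive permutation groups (\autoref{prim}), which extends \cite[Theorem~B]{GMMMR} beyond simple groups. The proofs rely on the classification of the finite simple groups, and they do not provide explicit bounds.

\section{Results}

Let $\pcore^{p'}(G):=\langle G_p\rangle$. In a chain of subgroups $G=G_0\ge G_1\ge\ldots\ge G_r=K$, we call the step $G_{j-1}\ge G_j$ \emph{free} if $G_j$ contains all $p$-elements of $G_{j-1}$. The \emph{cost} of the chain is the product of the indices of the steps which are not free. The \emph{local index} $\iota_p(G,K)\in\NN\cup\{\infty\}$ is the smallest cost of a chain from $G$ to $K$. If $G$ is a $p$-group, this is just $|G:K|$. The cost does not increase if we intersect a chain with a subgroup, take its preimage under an epimorphism, or (in a periodic group) take its homomorphic image.

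\begin{Thm}\label{main}
There exists an increasing function $f\colon\NN\to\NN$ with the following property. Let $p$ be a prime and let $G$ be a group which is locally finite or has only finitely many Sylow $p$-subgroups. If $H_1,\ldots,H_n$ is an irredundant cover of $G_p$, then there exist subgroups $K_i\le H_i$ such that $K_1,\ldots,K_n$ cover $G_p$ and $\iota_p(G,K_i)\le f(n)$ for $i=1,\ldots,n$.
\end{Thm}

In particular, $\iota_p(G,K_1\cap\ldots\cap K_n)\le f(n)^n$.

The local index cannot be replaced by the index, as the construction in \cite[Theorem~2]{Sambale} shows. Let $P_1,\ldots,P_{p+1}$ be the subgroups of order $p$ in $P:=C_p\times C_p$, and let $q\equiv 1\pmod p$ be a prime. Let $P$ act by scalars with kernel $P_i$ on a non-zero $\FF_q$-vector space $V_i$, and put
\begin{equation}\label{ex}
G:=(V_1\times\ldots\times V_{p+1})\rtimes P,\qquad K_i:=P_i\prod_{j\ne i}V_j\unlhd G.
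\end{equation}
Then $G=\pcore^{p'}(G)$ and the subgroups $H_i:=PK_i$ cover $G_p$ irredundantly. The indices $|G:H_i|=|V_i|$ can be arbitrarily large or infinite, whereas $\iota_p(G,K_i)=p$.

Some finiteness assumption is necessary as well. Let $G$ be the free product of two copies of the finitary alternating group on $\NN$. Every $p$-element is conjugate into a free factor, so $G_p$ is covered by the two normal closures of the factors. But $G=\pcore^{p'}(G)$ has no proper subgroup of finite index, and therefore none of finite local index.

Until the proof of \autoref{main}, all groups are finite. Given an action on a set $\Omega$, let $\fpr(z)$ be the proportion of points fixed by an element $z$. For a subgroup $E$, let $\orb(E)$ be the number of $E$-orbits divided by $|\Omega|$. This is the average of $\fpr$ over $E$. We collect the known results which we need.

\begin{Lem}\label{known}\hfill
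\begin{enumerate}[(i)]
\item\label{half} A Sylow $p$-subgroup of a transitive permutation group $G=\pcore^{p'}(G)\ne 1$ fixes less than half of the points.
\item\label{pplus} If $G_p$ is covered by at most $p$ subgroups, then one of them contains $G_p$.
\item\label{LSx} There is a constant $c$ such that $\fpr(z)\le c/\sqrt{q}$ for every element $z\ne 1$ of a simple group of Lie type over $\FF_q$ in every primitive action.
\item\label{LS} If $z\in S_l$ has a bounded number of fixed points, then $|\chi(z)|\le\chi(1)^{1/2+o(1)}$ as $l\to\infty$, uniformly for all irreducible characters $\chi$ of $S_l$.
\item\label{LST} Let $z$ be an element of a quasisimple classical group over $\FF_q$. If all eigenspaces of $z$ on the natural module (over the algebraic closure) have codimension at least $a$, then $|\chi(z)|\le q^{-\sqrt{a}/481}\chi(1)$ for every irreducible character $\chi\ne 1$.
\item\label{GS} The number of conjugates of a non-trivial element needed to generate a simple group of Lie type is bounded in terms of the rank.
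\end{enumerate}
\end{Lem}
\begin{proof}
For \eqref{half} and \eqref{pplus} see \cite[Theorems~A(i) and F]{GMMMR}. Part \eqref{LSx} is due to Liebeck--Saxl~\cite{LiebeckSaxl}, in the form given in \cite[Corollary~4.3]{GMMMR}. The remaining parts are \cite[Theorem~1.2]{LS}, \cite[Theorem~1.2.1]{LST} and the main results of \cite{GS}.
\end{proof}

Passing to a system of blocks does not decrease $\fpr$. Hence, \eqref{LSx} holds for all transitive actions on more than one point. We will also use the following averaging argument: if $I,J$ are subsets of a transitive $G$-set of size greater than $|I||J|$, then some translate of $I$ is disjoint from $J$.

\begin{Lem}\label{simple}
Let $e\ge 2$ and $\eta>0$. Let $T$ be an alternating or simple classical group whose degree or dimension is sufficiently large in terms of $p,e,\eta$. Then $T$ has a subgroup $E$ of order $p^e$ such that $\fpr(z)\le\eta$ for all $z\in E\setminus\{1\}$ in every transitive action of $T$ on more than one point.
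\end{Lem}
\begin{proof}
Let $E\le A_l$ be elementary abelian of order $p^e$, with $\lfloor l/p^e\rfloor$ regular orbits and fixing the remaining points. Let $1\ne z\in E$, and let $\Omega$ be a transitive $T$-set with $|\Omega|>1$.

Suppose that $T=A_l$. The permutation character of the induced $S_l$-set has degree $2|\Omega|$ and at most two linear constituents. The other constituents have degree at least $l-1$. By \autoref{known}\eqref{LS}, we obtain $\fpr(z)\le 2/|\Omega|+2(l-1)^{-1/3}$ for large $l$.

Now let $T$ be classical of dimension $d$. The corresponding quasisimple matrix group contains $\SL(l,q)$ acting naturally on a subspace of dimension $l\ge d/2-2$. We embed $E$ by permutation matrices. Then all eigenspaces of $z$ have codimension at least $a:=(l-p^e)/2$. In particular, $E$ embeds in $T$. By \autoref{known}\eqref{LST}, $\fpr(z)\le 1/|\Omega|+q^{-\sqrt a/481}$. In both cases $|\Omega|$ tends to infinity with $|T|$.
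\end{proof}

\begin{Lem}\label{linear}
Let $r\ne p$ be a prime and let $V$ be a finite $\FF_r$-vector space. Let $L\le\GL(V)$ be irreducible and $B\unlhd L$ with $|B|_p\le c$. If $B$ contains an element $y$ of order $p$ with $|[V,y]|\le c$, then $|V|$ is bounded in terms of $c$.
\end{Lem}
\begin{proof}
For $z\in L$ let $\|z\|:=|[V,z]|=|V:\C_V(z)|$. This class function is submultiplicative, and $\|[a,b]\|\le\|a\|^2$.

Choose a decomposition $V=V_1\oplus\ldots\oplus V_k$ permuted by $L$ with $k$ as large as possible. Then $L$ is transitive on the summands, and the stabilizer $L_1$ of $V_1$ is irreducible and primitive on $V_1$. Let $I$ be the set of summands not centralized by $y$. Then $2^{|I|/2}\le\|y\|\le c$. If $k>e|I|^2$, we find $e+1$ conjugates of $y$ for which these sets are pairwise disjoint. They generate a subgroup of $B$ of order $p^{e+1}$. Thus, $k$ is bounded. If $y$ moves a summand, then $|V_1|\le c$ and we are done. Otherwise, a conjugate of $y$ lies in $L_1$ and acts non-trivially on $V_1$. Replacing $V,L,B$ by $V_1$ and the images of $L_1$ and $B\cap L_1$, we may assume that $L$ is primitive. We may also assume that $B=\langle y^L\rangle$.

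By Clifford's theorem, every $X\unlhd L$ is homogeneous on $V$. Therefore, $\C_V(Y)=0$ whenever $1\ne Y\unlhd X$. In particular, $\|z\|=|V|$ for $1\ne z\in\Z(X)$. If $y$ centralizes the generalized Fitting subgroup $\F^*(B)$, then $y\in\Z(\F^*(B))$ and $|V|\le c$.

Suppose that $y$ does not centralize $\F(B)$. Let $X\unlhd L$ be minimal such that $X\le\F(B)$ and $[X,y]\ne 1$. Then $X'$ is centralized by $y$ and hence by $B$. So $X'\le\Z(X)$. Choose $a\in X$ with $u:=[y,a]\ne 1$. Either $u$ or some $[u,b]$ with $b\in X$ is a non-trivial element of $\Z(X)$. It follows that $|V|\le c^4$.

In the remaining case, $y$ does not centralize the product $X$ of the components of $B$. Since $X$ is perfect, the three subgroups lemma yields $a\in X$ with $u:=[y,a]\notin\Z(X)$. In the same way, we find a component $Y$ and $b\in Y$ with $v:=[u,b]\in Y\setminus\Z(Y)$. Since $p\le|B|_p\le c$, \autoref{simple} shows that $Y/\Z(Y)$ has bounded order or is of Lie type of bounded rank. By \autoref{known}\eqref{GS}, a bounded number $\alpha$ of conjugates of $v$ generate $Y$. Hence, $|V|=|V:\C_V(Y)|\le\|v\|^\alpha\le c^{4\alpha}$.
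\end{proof}

\begin{Lem}\label{support}
Let $W=T_1\times\ldots\times T_k$ be a transitive normal subgroup of a permutation group $A$, where the $T_i$ are isomorphic to a non-abelian simple group $T$. For $z\in A$ let $\supp(z):=\{i:[T_i,z]\ne 1\}$. If $\fpr(z)\ge\eta>0$, then $|\supp(z)|$ is bounded in terms of $\eta$ and $|T|$.
\end{Lem}
\begin{proof}
We greedily choose $J\subseteq\supp(z)$ with $|J|\ge|\supp(z)|/3$ such that the groups $U_j:=T_jT_j^z$ for $j\in J$ have no simple factor in common. Let $D:=\prod_{j\in J}T_j$. By averaging, there is a point $\omega$ which is fixed by $z^d$ for at least $\eta|D|$ elements $d\in D$. We may replace $z$ by one of these conjugates. Then
\[[z,d]=\prod_{j\in J}[z,d_j]\in Y:=A_\omega\cap\prod_{j\in J}U_j\]
with probability at least $\eta$ for a random element $d=(d_j)\in D$. The components $[z,d_j]\in U_j$ are independent.

Let $Y_j^+$ be the projection to $U_j$ of the group of elements of $Y$ which are trivial in all components $l<j$. The components $l<j$ of an element of $Y$ determine its $j$-th component up to a coset of $Y_j^+$. If $[z,T_j]\nleq Y_j^+$, then $[z,d_j]$ lies in a given coset with probability at most $1-1/|T|$, because $[z,1]=1$. Consequently, $[z,T_j]\le Y_j^+$ for all but boundedly many $j\in J$. The same holds for the groups $Y_j^-$ defined with the components $l>j$.

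If $J$ is large, then some $j$ satisfies $[z,T_j]\le Y_j^+\cap Y_j^-$. The group $[z,T_j]$ is normalized by $T_j$ and projects non-trivially to $T_j$, so it contains $T_j$. Thus, for $a,b\in T_j$ there are elements of $Y$ with $j$-th components $a$ and $b$, of which the first is trivial before $j$ and the second is trivial after $j$. Their commutator is $[a,b]$. Hence, $T_j\le A_\omega$. This is impossible, since $T_j$ is normal in the transitive group $W$.
\end{proof}

The following theorem says that a Sylow subgroup of a large primitive group either has mostly long orbits or is almost semiregular.

\begin{Thm}\label{prim}
For every prime $p$ and every $\epsilon>0$ there exists $d=d(p,\epsilon)$ with the following property. Let $A$ be a primitive permutation group of degree greater than $d$. Let $B\unlhd A$ and $Q\in\Syl_p(B)$. If $\orb(Q)\ge\epsilon$, then $\fpr(y)<\epsilon$ for all $y\in Q\setminus\{1\}$.
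\end{Thm}
\begin{proof}
Consider a sequence of counterexamples whose degrees tend to infinity. We may assume that $y\in Q$ has order $p$ and $\fpr(y)\ge\epsilon$. Every $p$-subgroup $E\le B$ satisfies $\orb(E)\ge\epsilon$. Let $W=T_1\times\ldots\times T_k\le B$ be a minimal normal subgroup of $A$ with simple factors $T_i\cong T$. Then $W$ is transitive, and no $T_i$ has a fixed point. Since $y$ has a fixed point, it does not centralize $W$. After passing to a subsequence, one of the following cases occurs.
\begin{enumerate}[(i)]
\item $T$ is alternating or classical, and its degree or dimension tends to infinity. Applying \autoref{simple} to the orbits of $T_1$, we obtain $E\le T_1$ with $\orb(E)\le p^{-e}+\eta$. This is less than $\epsilon$ for suitable $e$ and $\eta$.

\item $T$ is of Lie type over $\FF_q$ with $q\to\infty$. Suppose that $z\in A$ does not centralize $T_i$ and $\fpr(z)\ge\eta$ for some fixed $\eta>0$. The number of conjugates of $z$ under $T_i$ tends to infinity. As soon as it exceeds $2/\eta$, the Cauchy--Schwarz inequality yields two distinct conjugates $z^a,z^b$ whose common fixed points have density at least $\eta^2/2$. Then $u:=(z^a)^{-1}z^b$ is a non-trivial element of $W$ with $\fpr(u)\ge\eta^2/2$. If $z\in W$, then $u\in T_i$. Starting with $y$ and applying this twice, we obtain a non-trivial element of some $T_j$ with fixed point ratio at least $\epsilon^4/8$. This contradicts \autoref{known}\eqref{LSx} on one of the orbits of $T_j$.

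\item $T$ is a fixed non-abelian group. Then $k\to\infty$. By \autoref{support}, there is a constant $c$ such that $\fpr(z)<\epsilon/2$ whenever $|\supp(z)|>c$. In particular, $1\le|\supp(y)|\le c$. For any given $e$, we eventually find conjugates $y_1,\ldots,y_e$ of $y$ with disjoint supports. They induce an elementary abelian group of order $p^e$ on $W$. Let $E\le B$ be a Sylow $p$-subgroup of $\langle y_1,\ldots,y_e\rangle$. A random element $z\in E$ induces the same automorphism as $y_1^{a_1}\ldots y_e^{a_e}$ with random $a_i\in\FF_p$, and $|\supp(z)|$ is at least the number of non-zero $a_i$. For large $e$, this exceeds $c$ with probability at least $1-\epsilon/2$. Hence, $\orb(E)<\epsilon$.

\item $W$ is an elementary abelian $r$-group. If $r=p$, then $Q$ is transitive and the degree is at most $1/\epsilon$. So let $r\ne p$. We write $V:=W$ additively. Then $A=V\rtimes L$ with $L\le\GL(V)$ irreducible, and we may assume that $Q\le L$. For $z\in L$ we have $\fpr(z)=1/|[V,z]|$. By \autoref{linear}, applied to $B\cap L$, it suffices to bound $|Q|$.

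The set $S:=\{z\in Q:|[V,z]|\le2/\epsilon\}$ is closed under inversion, contains $1$ and has density at least $\epsilon/2$ in $Q$. Therefore, $Q_1:=\langle S\rangle$ has index at most $2/\epsilon$, and each of its elements is a product of at most $6/\epsilon$ elements of $S$. So $|[V,z]|$ is bounded on $Q_1$. The Brauer character $\chi$ of $V$ satisfies $\operatorname{Re}\chi(z)\ge\dim V-2\dim[V,z]$. Averaging over $Q_1$ gives $\dim[V,Q_1]\le 2\max_{z\in Q_1}\dim[V,z]$. Thus, $|[V,Q_1]|$ is bounded. Since $Q_1$ acts faithfully on $[V,Q_1]$, also $|Q|$ is bounded.\qedhere
\end{enumerate}
\end{proof}

\begin{Lem}\label{cyclic}
Let $A$ be a primitive permutation group whose degree is sufficiently large in terms of $p$ and $\epsilon>0$. Let $N\unlhd A$ such that $A/N$ is a cyclic $p$-group. If $Q\in\Syl_p(N)$ satisfies $\orb(Q)\ge\epsilon$, then $|Q|\le2/\epsilon$ and $\fpr(y)<\epsilon$ for every $p$-element $y\ne 1$ of $A$.
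\end{Lem}
\begin{proof}
\autoref{prim} yields $\epsilon\le\orb(Q)\le1/|Q|+\epsilon/2$. We may assume that $y$ has order $p$. Then $N\langle y\rangle\unlhd A$ has a Sylow $p$-subgroup $Q_1$ of order at most $2p/\epsilon$ containing $y$. Since $\orb(Q_1)\ge\epsilon/(2p)$, we can apply \autoref{prim} again.
\end{proof}

Next we introduce a probability measure on $p$-elements. Let $C=xN$ be a coset, where $x$ is a $p$-element normalizing the subgroup $N$. Let $C_p$ be the set of $p$-elements in $C$. For $P\in\Syl_p(N\langle x\rangle)$, the set $P\cap C$ is a coset of $P\cap N\in\Syl_p(N)$, and it generates $P$. We choose $P$ uniformly at random and then an element of $P\cap C$ uniformly at random. The distribution $\mu_C$ of this element has support $C_p$ and is invariant under conjugation by $N\langle x\rangle$. In particular, $\mu_G$ is the distribution of a random element of a random Sylow $p$-subgroup of $G$. The first part of the next lemma is a variant of Gheri's product formula for the number of Sylow subgroups containing an element (see \cite[Section~3]{Gheri}).

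\begin{Lem}\label{mu}\hfill
\begin{enumerate}[(i)]
\item\label{prod} Let $N_0\le N$ be normal in $N\langle x\rangle$ and let $y\in C_p$. Then $\mu_C(y)=\mu_{C/N_0}(yN_0)\mu_{yN_0}(y)$ and $\mu_{C/N_0}(yN_0)\ge1/|N:N_0|$.
\item\label{dom} If $K\le G$ and $y\in K_p$, then $\mu_G(y)\ge\mu_K(y)/\iota_p(G,K)$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item The image of the random element modulo $N_0$ has distribution $\mu_{C/N_0}$. Given that the element lies in $yN_0$, the group $P\cap N_0\langle y\rangle$ is a Sylow $p$-subgroup of $N_0\langle y\rangle$. Its distribution is $N_0$-invariant and hence uniform. The element itself is uniform in $P\cap yN_0$. This proves the formula. The inequality holds because $N\langle x\rangle/N_0$ has at most $|N:N_0|_{p'}$ Sylow $p$-subgroups, each of which meets $C/N_0$ in $|N:N_0|_p$ elements.
\item A free step does not change the measure. So it suffices to show that $\mu_G(y)\ge\mu_K(y)/|G:K|$. Choose $P\in\Syl_p(G)$ with $Q:=P\cap K\in\Syl_p(K)$, and let $S:=\{g\in K:y\in Q^g\}$. Then $y\in P^g$ for all $g\in PS$, and $|PS|=|P||S|/|Q|$. Hence, $\mu_G(y)\ge|S|/(|G||Q|)=\mu_K(y)/|G:K|$.\qedhere
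\end{enumerate}
\end{proof}

We call $C=xN$ a \emph{cell} if $\langle C\rangle=N\langle x\rangle$ is generated by $p$-elements. Every coset as above can be \emph{shrunk} to the cell $C\cap\pcore^{p'}(N\langle x\rangle)$ without changing $C_p$, $\mu_C$ or $\Syl_p(N)$. Given subgroups $H_1,\ldots,H_n$, we say that a cell $C$ is \emph{settled} if
\[C\subseteq H_i\text{ for some }i\qquad\text{or}\qquad\mu_C(H_1\cup\ldots\cup H_n)\le1-2^{-n-1}.\]

\begin{Thm}\label{cells}
For every prime $p$ and every $n$ there exists $t$ with the following property. Given subgroups $H_1,\ldots,H_n$ of a finite group $G$, the set $G_p$ is the disjoint union of at most $t$ sets $C_p$, where each $C$ is a settled cell such that $\iota_p(G,\langle C\rangle)\le t$ and $\mu_G(y)\ge\mu_C(y)/t$ for all $y\in C$.
\end{Thm}
\begin{proof}
For a cell $C=xN$ we write $A:=\langle C\rangle$ and $R:=\pcore^{p'}(N)$, and we identify $H_i$ with $H_i\cap A$. A normal subgroup $N_0$ of $A$ with $N_0<N$ \emph{splits} $C$ into \emph{parts}, namely the cells obtained by shrinking the cosets $yN_0$ with $y\in C_p$. We call $m:=|N:N_0|$ the \emph{index} of the splitting. Every part $D$ satisfies $\iota_p(A,\langle D\rangle)\le m$. By \autoref{mu}, $\mu_D$ is the measure $\mu_C$ conditioned on $D$, and $\mu_C(D)\ge1/m$.

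Put $t(C):=1$ if $C$ is settled, as is always the case when $N=1$. Otherwise let
\[t(C):=\min_{N_0}\Bigl(|N:N_0|\max_Dt(D)\Bigr),\]
where $D$ runs through the parts of the splitting by $N_0$. Starting with the cell $C=\pcore^{p'}(G)$ and splitting optimally until all cells are settled, we obtain the desired decomposition with $t=t(C)$. (The number of cells is at most $t$, since each has measure at least $1/t$.) It remains to bound $t(C)$ in terms of $p$ and $n$.

Suppose that there is a \emph{bad} sequence, i.\,e. a sequence of tuples $(C,H_1,\ldots,H_n)$ with $t(C)\to\infty$. We suppress the index of the sequence and assume that no term is settled. If we split every term with bounded index and choose a part $D$ with $t(D)$ maximal, then the resulting sequence is bad again. The bad sequences obtained by finitely many such operations and by passing to subsequences will be called \emph{descendants}.

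\textbf{Step 1:} Call $i$ \emph{thin} if $\mu_C(H_i)\to 0$, and \emph{thick} otherwise. A thin index stays thin in every descendant. We choose a bad sequence with as many thin indices as possible. Then $\liminf\mu_C(H_i)>0$ for every thick $i$ in every descendant.

\textbf{Step 2:} For $H\le A$ let $s(H)$ be the average of $|Q:Q\cap H|^{-1}$ over $Q\in\Syl_p(N)$. Then $\mu_C(H)\le s(H)\le 1$. If $N_0$ splits $C$, then $Q_0:=Q\cap N_0$ is uniformly distributed in $\Syl_p(N_0)$. So the corresponding value for each part is the average $s_0(H)$ of $|Q_0:Q_0\cap H|^{-1}$, and $s_0(H)\ge s(H)$.

We may assume that $s(H_i)$ converges to some $s_i>0$ for every thick $i$. If one of these limits is larger by a factor of at least $5/4$ in some descendant, we pass to that descendant. This can happen only finitely often. Thus, we may assume that
\begin{equation}\label{stable}
s_i\le\liminf s(H_i)\le\limsup s(H_i)<\tfrac54s_i
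\end{equation}
for every thick $i$ in every descendant.

\textbf{Step 3:} We may assume that $H_iR=A$ for all thick $i$.

Suppose that $H_iR<A$ for some thick $i$ in infinitely many terms, and pass to these terms. Let $M$ be a maximal subgroup of $A$ containing $H_iR$, with core $Z$. Since $N/R$ is a $p'$-group, all elements of $C_p$ are conjugate modulo $R$, and each of them generates a Sylow $p$-subgroup of $A/R$. In the action on the cosets of $M$ we obtain
\[\mu_C(H_i)\le\mu_C(M)=\fpr(x)\le\tfrac12\]
by \autoref{known}\eqref{half}. By \autoref{cyclic}, $|A:M|$ is bounded. We split $C$ by $N_0:=N\cap Z$. Since $R\le N_0$, this does not change $R$.

Let $j$ be thick and $J:=H_jR$. By Sylow's theorem in $J/R$, any two elements of $C_p\cap J$ are conjugate under $J$ modulo $R$. So $J$ is transitive on the parts $D$ with $D_p\cap J\ne\varnothing$. If $\theta_j$ is the total measure of these parts, then each of them satisfies $\mu_D(J)=\mu_C(J)/\theta_j$. The chosen part is among them for almost all terms, because $j$ stays thick. Moreover, $J\cap\langle D\rangle=(H_j\cap\langle D\rangle)R$. Therefore, $\mu_C(H_jR)$ does not decrease when we pass to the descendant. For $j=i$ it is at least doubled, since the relevant parts lie in $M$ and $\theta_i\le\mu_C(M)\le1/2$. The numbers $\liminf\mu_C(H_jR)$ are positive and at most $1$. Hence, the process stops after finitely many rounds.

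For every thick $i$ we now choose a maximal subgroup $M_i$ of $A$ containing $H_i$. (Note that $H_i<A$, as $C$ is not settled.) Let $\Omega_i$ be the set of cosets of $M_i$ and let $Z_i$ be the core of $M_i$. By Step~3, $R$ is transitive on $\Omega_i$. In particular, $\orb(Q)=s(M_i)\ge s(H_i)$ on $\Omega_i$ for $Q\in\Syl_p(N)=\Syl_p(R)$.

\textbf{Step 4:} $|\Omega_i|\to\infty$ for all thick $i$.

Otherwise, we pass to a subsequence where $|\Omega_i|$ is bounded and split by $N_0:=N\cap Z_i$. Since $Q_0\le Q\cap M_i$, we have
\[|Q:Q\cap H_i|\ge|Q:Q\cap M_i|\,|Q_0:Q_0\cap H_i|.\]
Given $Q_0$, the distribution of $Q$ is invariant under $\N_N(Q_0)$, and this group is transitive on $\Omega_i$ by the Frattini argument. So the conditional average of $|Q:Q\cap M_i|^{-1}$ is $\orb(Q)$. By \autoref{known}\eqref{half} applied to $R$, we have $\orb(Q)\le3/4$. It follows that $s(H_i)\le\frac34s_0(H_i)$, which contradicts \eqref{stable}.

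Now \autoref{cyclic} shows that $|QZ_i/Z_i|$ is bounded, and that on $\Omega_i$
\begin{equation}\label{small}
\max\{\fpr(y):y\in A_p\setminus Z_i\}\to 0.
\end{equation}
Choose a chief factor $R/R_i$ of $A$ with $R\cap Z_i\le R_i$. Its order is divisible by $p$, since $R=\pcore^{p'}(R)$.

\textbf{Step 5:} $R/R_i$ is non-abelian in almost all terms.

Otherwise, we may assume that $R/R_i$ is a $p$-group in all terms. Its order divides $|QZ_i/Z_i|$ and is therefore bounded. By the Schur--Zassenhaus theorem, $N/R_i$ has a $p'$-subgroup of index $|R:R_i|$. Hence, $N_0/R_i:=\pcore_{p'}(N/R_i)$ has bounded index in $N/R_i$. We split by $N_0$. Then $Q_0=Q\cap R_i$ and $|Q:Q_0|\ge p$. Since $|QZ_i/Z_i|$ is bounded, \eqref{small} shows that $Q\cap M_i\le Z_i$ with probability $1-o(1)$. In this event, $Q\cap H_i\le Q_0$ and $|Q:Q\cap H_i|\ge p|Q_0:Q_0\cap H_i|$. Thus, $s(H_i)\le s_0(H_i)/p+o(1)$, against \eqref{stable}.

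\textbf{Step 6:} Final contradiction.

Fix $P\in\Syl_p(A)$ containing $x$, let $Q:=P\cap N$, and choose $g\in Q$ at random. The distinct factors $R/R_i$ are non-abelian chief factors of $A$. So $R$ maps onto their direct product, and the images of $g$ in these factors are independent. Each image is uniformly distributed in a non-trivial Sylow subgroup. If $xg\in Z_i$, then $xg$ centralizes $R/R_i$, because $[R,Z_i]\le R\cap Z_i\le R_i$. Since $\Z(R/R_i)=1$, this happens for at most one value of $gR_i$. Consequently, with probability at least $2^{-n}$, the element $xg$ lies in none of the $Z_i$. As the $Z_i$ are normal, this means that $\mu_C(\bigcup Z_i)\le1-2^{-n}$.

Since $\mu_C$ is invariant under conjugation, \eqref{small} implies $\mu_C(M_i\setminus Z_i)\to 0$ for thick $i$. Together with the thin indices we obtain
\[\mu_C(H_1\cup\ldots\cup H_n)\le1-2^{-n}+o(1).\]
Hence, almost all terms are settled, and this is a contradiction.
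\end{proof}

One subgroup $H_i$ may contain several of the cells. The next lemma allows us to merge them.

\begin{Lem}\label{join}
Let $K_1,\ldots,K_m\le G$ be generated by $p$-elements such that $\iota_p(G,K_j)\le m$ for all $j$. Let $L:=\langle K_1,\ldots,K_m\rangle$. Then $\iota_p(G,L)$ is bounded in terms of $p$ and $m$.
\end{Lem}
\begin{proof}
Let $w(G)$ be the product of the orders of those composition factors of $G$ whose order is divisible by $p$. Intersecting a composition series with $H\le G$ shows that $w(H)\le w(G)$. Equality holds for a free step, and $w(G)\le|G:H|!\,w(H)$ in general. Hence, $w(G)\le m!\,w(K_1)$.

We descend from $\pcore^{p'}(G)$ to $L$ through subgroups $A=\pcore^{p'}(A)\ge L$. For each such $A$ we have $\iota_p(A,K_j)\le m$. Suppose that $L<A$. Let $M\ge L$ be a maximal subgroup of $A$ with core $Z$, and use bars for images modulo $Z$.

If $L\le Z$, we pass to $\pcore^{p'}(Z)$. This costs at most $\iota_p(\overline A,1)\le m$, and $w(Z)\le w(A)/2$.

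Now suppose that $K_j\nleq Z$ for some $j$. Then $\mu_{K_j}(K_j\setminus Z)\ge1/2$, and \autoref{mu}\eqref{dom} gives $\mu_A(M\setminus Z)\ge1/(2m)$. On the cosets of $M$, it follows that $\orb(P)=\mu_A(M)\ge1/(2m)$ for $P\in\Syl_p(A)$, and that $\fpr(y)\ge1/(2m)$ for some $y\in P\setminus Z$. By \autoref{prim}, $|A:M|\le d:=d(p,1/(2m))$. We pass to $\pcore^{p'}(M)$ at a cost of at most $d$. Let $V$ be a minimal normal subgroup of $\overline A$, so that $\overline A=\overline MV$. If $p$ divides $|V|$, then $w(\overline M\cap V)\le|V|/2=w(V)/2$ and $w(M)\le w(A)/2$.

Finally, let $V$ be a $p'$-group and $y\in M_p$. The $p$-elements of $\overline yV$ form the class $\overline y^V$. We apply \autoref{mu}\eqref{prod} to $A$ and $M$, first with $Z$ and then with $V$ and $\overline M\cap V$ respectively. Since $\overline A/V\cong\overline M/(\overline M\cap V)$, this gives
\[\frac{\mu_A(y)}{\mu_M(y)}=\frac{|\overline y^V\cap\overline M|}{|\overline y^V|}=\fpr(y).\]
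This ratio is at most $1$, and at most $1-1/d$ for $y\notin Z$. So the sum $\sum_l\mu_A(K_l)$ increases by at least $\mu_M(K_j\setminus Z)/d\ge1/(2md)$ when $A$ is replaced by $\pcore^{p'}(M)$. Since the sum never exceeds $m$, there are at most $2m^2d$ consecutive steps of this kind. Every other step divides $w$ by at least $2$, which happens at most $\log_2(m!)$ times. Hence, we reach $L$ at bounded cost.
\end{proof}

\begin{proof}[Proof of \autoref{main}]
Suppose first that $G$ is finite. If $p\ge n$, then $n=1$ by \autoref{known}\eqref{pplus}, and we take $K_1:=H_1$. So let $p<n$. Since $H_1,\ldots,H_n$ cover $G_p$, each of the cells in \autoref{cells} lies in some $H_i$. By irredundancy, each $H_i$ contains one of them. Let $K_i$ be generated by the cells contained in $H_i$. Then $K_1,\ldots,K_n$ cover $G_p$. By \autoref{join}, $\iota_p(G,K_i)$ is bounded in terms of $p$ and $n$. Taking the maximum over $p<n$ defines $f(n)$.

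Next let $G$ be locally finite. For each $i$ fix a $p$-element which lies only in $H_i$. Let $\mathcal F$ be the set of finite subgroups containing these elements. For $F\in\mathcal F$ we obtain subgroups $K_i(F)\le H_i\cap F$ covering $F_p$, and chains from $F$ to $K_i(F)$ of cost at most $f(n)$. After merging consecutive free steps, there are only finitely many possibilities for the lengths of these chains, the positions of the free steps and the indices of the other steps. Choose an ultrafilter on $\mathcal F$ containing $\{F':F'\ge F\}$ for every $F$. For a family of subgroups $(J_F)$, let its limit be the group of elements which lie in $J_F$ for almost all $F$. Taking limits preserves inclusions, free steps and finite upper bounds on indices. Therefore, the limits $K_i\le H_i$ of the $K_i(F)$ satisfy $\iota_p(G,K_i)\le f(n)$. They cover $G_p$, because there are only finitely many indices $i$.

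Finally, suppose that $G$ has only finitely many Sylow $p$-subgroups (i.\,e. maximal $p$-subgroups). Let $O$ be their intersection and let $A:=\pcore^{p'}(G)$. A $p$-element normalizing all Sylow $p$-subgroups lies in $O$. So $O$ has finite index in each of them, and $A/O$ is finite by Dietzmann's lemma. By Neumann's theorem, every Sylow $p$-subgroup is covered by those $H_i$ which meet it in a subgroup of finite index. Irredundancy yields $|A:A\cap H_i|<\infty$ for all $i$. Hence, $O\cap H_1\cap\ldots\cap H_n$ contains a normal subgroup $N$ of $A$ of finite index. We apply the finite case to $A/N$ and take preimages.
\end{proof}

We can now reduce the computation of $\sigma_p$ to finitely many finite groups for each of its values.

\begin{Thm}\label{sigma}
Let $G=\pcore^{p'}(G)$ be a group as in \autoref{main} with $\sigma_p(G)=n<\infty$. Then there exists $N\unlhd G$ such that $\sigma_p(G/N)=n$ and $|G:N|$ is bounded in terms of $n$.
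\end{Thm}
\begin{proof}
We apply \autoref{main} to a cover by $n$ proper subgroups. Since $G$ is generated by $p$-elements, the first proper step in a chain from $G$ to $K_i$ is not free. Hence, $K_i\le M_i<G$ with $|G:M_i|\le f(n)$. Let $N$ be the core of $M_1\cap\ldots\cap M_n$. Since $G$ is periodic, the $p$-elements of $G/N$ lift to $p$-elements of $G$. So they are covered by the $M_i/N$, and $\sigma_p(G/N)\le n$. The reverse inequality follows by taking preimages.
\end{proof}

For simple groups this is \cite[Theorem~G]{GMMMR}. In the next theorem, $\mathfrak F$ can be the class of $p$-groups, or of nilpotent, solvable or $p$-solvable groups.

\begin{Thm}\label{radical}
Let $\mathfrak F$ be a class of finite groups closed under subgroups and products of normal subgroups. Let $G=\pcore^{p'}(G)$ be finite, and suppose that $G_p$ is covered by $n$ subgroups in $\mathfrak F$. Then the index of the largest normal $\mathfrak F$-subgroup $G_{\mathfrak F}$ is bounded in terms of $n$.
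\end{Thm}
\begin{proof}
We may assume that the cover is irredundant. Consider a chain $(G_j)$ from $G$ to $K_i$ of cost at most $f(n)$. Let $S_0:=G$. Put $S_j:=S_{j-1}$ if the $j$-th step is free. Otherwise put $S_j:=S_{j-1}\cap Y\cap\pcore^{p'}(G_j)$, where $Y$ is the core of $G_j$ in $G_{j-1}$. By induction, $S_j$ is subnormal in $G$ and has index at most $f(n)!$ in $\pcore^{p'}(G_j)$. The last of these groups belongs to $\mathfrak F$ and therefore lies in $G_{\mathfrak F}$. It follows that $G/G_{\mathfrak F}$ has at most $n\cdot f(n)!$ $p$-elements, each of order at most $f(n)!$. They form a normal generating set, and Dietzmann's lemma bounds $|G:G_{\mathfrak F}|$.
\end{proof}

Answering a question of Erdős, Neumann~\cite{NeumannErdos} proved that a group without infinite sets of pairwise non-commuting elements has a center of finite index. A local version is obtained in \cite{GMMMR} conditionally on a question about commuting probabilities. The following version is unconditional.

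\begin{Thm}\label{erdos}
Let $G=\pcore^{p'}(G)$ be a finite group with at most $n$ pairwise non-commuting $p$-elements. Then $|G:\Z(G)|$ is bounded in terms of $n$.
\end{Thm}
\begin{proof}
We adapt a classical argument of Isaacs. Let $x_1,\ldots,x_k$ be a maximal set of pairwise non-commuting $p$-elements, and assume that $k\ge 2$. Then the $\C_G(x_j)$ cover $G_p$. Let $y_1,\ldots,y_l\in\C_G(x_1)$ be pairwise non-commuting $p$-elements. If we replace $y_i$ by $x_1y_i$ whenever $[y_i,x_2]=1$ and add $x_2$, we obtain $l+1$ such elements. So $l\le n-1$, and similarly for the other centralizers. By induction, $G_p$ is covered by at most $n!$ abelian $p$-subgroups.

By \autoref{radical}, $O:=\pcore_p(G)$ has bounded index. Hence, $G$ is generated by boundedly many $p$-groups $O\langle x\rangle$. The center of each of them has bounded index by \cite{Pyber}. The intersection of these centers lies in $\Z(G)$.
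\end{proof}

We conclude with the announced version of \cite[Theorem~9]{Sambale}. For arbitrary subgroups one cannot simply count elements: if $V_1$ is fixed in \eqref{ex} and the other $V_i$ grow, then the proportion of $p$-elements lying in $K_1$ tends to $1$.

\begin{Thm}\label{measure}
For every $n\in\NN$ there exists $c_n>0$ with the following property. If $p$ is a prime and $H_1,\ldots,H_n$ are subgroups of a finite group $G$ which do not cover $G_p$, then
\[\mu_G\bigl(G_p\setminus(H_1\cup\ldots\cup H_n)\bigr)\ge c_n.\]
In particular, at least $c_n|\Syl_p(G)|$ Sylow $p$-subgroups are not contained in $H_1\cup\ldots\cup H_n$.
\end{Thm}
\begin{proof}
Consider the cell of \autoref{cells} which contains a given uncovered $p$-element. It lies in no $H_i$. So the uncovered elements have measure at least $2^{-n-1}/t$, where $t$ depends only on $p$ and $n$. Thus, it suffices to treat the primes $p\ge n4^{n+1}$.

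We may assume that $G=\pcore^{p'}(G)$ and that each $H_i$ is a maximal subgroup. Let $P\in\Syl_p(G)$ be random. The probability that $P\le H_i$ is the proportion of cosets of $H_i$ fixed by $P$. By \cite[Theorem~2.2]{GMMMR}, which rests on work of Burness--Guralnick~\cite{BG}, this proportion is at most $2/(p+2)$ unless $G$ acts on the cosets as $A_m$ on $k$-subsets, where $p+1<m<p^2-p$ and $k\le m/2$.

In this case write $m=ap+r$ and $k=bp+s$ with $0\le r,s<p$. Then $P$ has $a$ orbits of length $p$ and $r$ fixed points in the natural action. It fixes $\binom ab\binom rs$ of the $k$-subsets, and $\binom mk\ge\binom ab^p\binom rs$. If $k\ge p$, then $1\le b<a$, and the proportion is at most $2^{1-p}\le2/(p+2)$ again.

For each of the remaining indices $i$, the group $H_i$ is the stabilizer of a non-empty set of size less than $p$ in some quotient $A_m$. Choose a point in this set. If $P$ moves the point, then $P\nleq H_i$. The points moved by $P$ form a random subset of size $ap>m/2$. Since $(ap-n)/m>1/4$, any $l\le n$ given points are all moved with probability at least $4^{-l}$. The images of $P$ in distinct simple quotients are independent. Hence, $P$ lies in none of $H_1,\ldots,H_n$ with probability at least
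\[4^{-n}-\frac{2n}{p+2}\ge\frac12\,4^{-n}.\]
In this event, at most $n|P|/p\le|P|/2$ elements of $P$ are covered. So the uncovered elements have measure at least $4^{-n-1}$.
\end{proof}

\end{document}
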